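\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GT}{GT}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\Col}{Col}

\title[Minkowski sums of Gelfand-Tsetlin polytopes and leading monomials]{Lattice points of Minkowski sums of Gelfand-Tsetlin polytopes as leading monomials}
\author{Claude}
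\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, M\'esz\'aros and St.~Dizier proved that the character of the flagged Schur module of a column-convex diagram is a projection of the integer point transform of a Minkowski sum of Gelfand-Tsetlin polytopes. Their theorem covers all Schubert polynomials with column-convex Rothe diagram.

We give a short proof of this theorem directly from the definition of the module. We show that the lattice points of the Minkowski sum are the leading exponents of a space of products of minors. One substitution shows that leading exponents satisfy a system of linear inequalities, and one greedy step, iterated, turns every integer solution into a tableau. No character formula, Demazure operator or straightening law is used.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Schubert polynomials $\mathfrak S_w$ of Lascoux and Sch\"utzenberger \cite{LS} include the Schur polynomials, and a Schur polynomial is a weighted count of the lattice points of a Gelfand-Tsetlin polytope. The twisted cubes of Grossberg and Karshon \cite{GK} give a similar count for every $\mathfrak S_w$, but with signs. Liu, M\'esz\'aros and St.~Dizier \cite{LMS} asked for a convex polytope in place of the twisted cube, and found one whenever the Rothe diagram of $w$ is column-convex. This paper is about the following question.

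\medskip

\noindent{\bf Question 1.} {\it Can the lattice points of their polytope be read off directly from the module whose character they compute?}

\medskip

We first fix notation. For a partition $\lambda=(\lambda_1,\dots,\lambda_k)$, possibly with zero parts, the \textbf{Gelfand-Tsetlin polytope} $\GT(\lambda)$ consists of the real arrays $(x_{ij})_{1\le i\le j\le k}$ with
\begin{align*}
x_{1j}=\lambda_j &\quad\text{for } 1\le j\le k,\\
x_{i-1,j-1}\ge x_{ij}\ge x_{i-1,j} &\quad\text{for } 2\le i\le j\le k.
\end{align*}
For $k\le n$, we regard $\GT(\lambda)$ as a subset of $\mathbb R^{\binom{n+1}{2}}$ by moving the entry in position $(i,j)$ to position $(i,j+n-k)$ and filling the other positions with zeros.\footnote{These are the conventions of the proofs and examples of \cite{LMS}. The introduction of its arXiv version misprints the indices of the top row and the range of the embedding.} The \textbf{integer point transform} $\sigma_P$ of a polytope $P\subset\mathbb R^{\binom{n+1}{2}}$ is the sum of the monomials $\prod x_{ij}^{v_{ij}}$ over the lattice points $v$ of $P$.

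A \textbf{diagram with $n$ rows} is a finite set $D\subset[n]\times\mathbb N$ of boxes, drawn with row $1$ on top. It is \textbf{column-convex} if the boxes of each column occupy consecutive rows. In that case, let $\lambda^{(k)}=(\lambda^{(k)}_1,\dots,\lambda^{(k)}_k)$, where $\lambda^{(k)}_j$ counts the columns of $D$ that end in row $k$ and have at least $j$ boxes.

\begin{theorem}[{\cite[Theorem 1.1]{LMS}}]
\label{thm:main}
Let $D$ be a column-convex diagram with $n$ rows, and set
\[\p_D\coloneqq\GT(\lambda^{(1)})+\GT(\lambda^{(2)})+\cdots+\GT(\lambda^{(n)}).\]
Then the specialization
\[
x_{ij}\mapsto
\begin{cases}
x_1&\text{if } i=1,\\
x_{i-1}^{-1}x_i&\text{if } i>1
\end{cases}
\]
sends $\sigma_{\p_D}$ to the character $\mathfrak s_D$ of the flagged Schur module of $D$.
\end{theorem}

Kra\'skiewicz and Pragacz \cite{KP} showed that $\mathfrak s_{D(w)}=\mathfrak S_w$ for the Rothe diagram $D(w)$ of any permutation $w$. This is how Theorem~\ref{thm:main} applies to Schubert polynomials.

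The proof in \cite{LMS} first finds the inequalities of $\p_D$ by a double induction. It then shows, fiber by fiber, that a chain of faces of $\p_D$ is built by the polytopal Demazure operators of Kiritchenko \cite{Kdiv}. Finally, it invokes Magyar's formula \cite{Mag} for $\mathfrak s_D$, which comes from the geometry of Bott-Samelson varieties. Kiritchenko \cite[proof of Lemma 3.3]{Kmink} had earlier used her operators, together with the character formula of \cite{LLM}, to relate Minkowski sums of Gelfand-Tsetlin polytopes to sections of line bundles on such a variety.

We answer Question 1, and in doing so prove Theorem~\ref{thm:main} without quoting any of these results. We compare three sets: the contents $A_D$ of the tableaux of shape $D$, the leading exponents $L_D$ of a space of products of minors, and the lattice points of a polytope $\Q_D$ given by inequalities. It is routine that $L_D$ computes $\mathfrak s_D$, that $A_D\subseteq L_D$, and that $\p_D$ is the convex hull of $A_D$ in suitable coordinates. The substance of the proof lies in the two remaining inclusions of the cycle
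\begin{equation}
\label{eq:cycle}
A_D\ \subseteq\ L_D\ \subseteq\ \Q_D\cap\mathbb Z^{\binom{n+1}{2}}\ \subseteq\ A_D.
\end{equation}
Closing the cycle determines the character and the lattice points of the Minkowski sum at the same time.

Several ingredients have precedents. The inequalities of $\Q_D$ are those of \cite{LMS} in other coordinates (see Remark~\ref{rem:zigzag}). The equality $A_D=L_D$ is in substance due to Taylor \cite{Tay}, who obtained bases and SAGBI bases for the transposed shapes from a straightening algorithm. Our greedy step is in the spirit of his straight tableaux and branching rule. Foth and Kim \cite{FK} applied Taylor's results to Bott-Samelson varieties. For partition shapes, the link between Gelfand-Tsetlin patterns and leading monomials is classical \cite[Chapter 14]{MS}. The idea of constraining leading monomials by orders of vanishing on determinantal loci appears in the work of Bruns and Conca \cite{BCkrs,BC} and of Sullivant \cite{Sul}. Our contribution is the explicit substitution of Proposition~\ref{prop:leading} and its use in \eqref{eq:cycle}, where it replaces both straightening and the Demazure recursion.

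Section~\ref{sec:proof} contains the definitions and the whole proof. Section~\ref{sec:cons} records what else the argument gives.

\section{Leading monomials projecting to flagged Schur characters}
\label{sec:proof}

Throughout, $D$ is a column-convex diagram with $n$ rows. For $1\le p\le q\le n$, let $d_D(p,q)$, or simply $d(p,q)$, be the number of columns of $D$ that meet all of the rows $p,\dots,q$.

\subsection{Background}

A \textbf{filling} is a map $T\colon D\to[n]$. Its \textbf{weight} is the vector whose $i$th coordinate counts the entries equal to $i$. A filling is \textbf{row-flagged} if the entries in row $c$ are at most $c$, for every $c$. Let $\Row(D)$ and $\Col(D)$ be the groups of permutations of the boxes that preserve each row and each column, respectively. Both act on fillings on the right. In the complex vector space with the fillings as a basis, set
\[e_T=\frac{1}{|\Row(D)|\,|\Col(D)|}\sum_{\rho\in\Row(D)}\ \sum_{\gamma\in\Col(D)}\sgn(\gamma)\,T\rho\gamma.\]

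\begin{definition}
The \textbf{flagged Schur module} $\mathcal S_D$ is the span of the $e_T$ with $T$ row-flagged. The matrix $\operatorname{diag}(x_1,\dots,x_n)$ scales a filling of weight $\alpha$ by $x^\alpha$, and its trace on $\mathcal S_D$ is the \textbf{character} $\mathfrak s_D$. Thus the coefficient of $x^\alpha$ in $\mathfrak s_D$ is the dimension of the span of the $e_T$ with $T$ row-flagged of weight $\alpha$.
\end{definition}

\begin{definition}
A \textbf{tableau} is a row-flagged filling whose entries strictly increase down each column. Its \textbf{content} is the array $m=(m_{ic})_{1\le i\le c\le n}$ in which $m_{ic}$ counts the entries $i$ in row $c$. We write $A_D$ for the set of contents of tableaux of shape $D$. For any array $m$, we put $\wt(m)_i=\sum_{c\ge i} m_{ic}$.
\end{definition}

We use the standard description of $\mathfrak s_D$ by minors (compare \cite{Mag}). Let $Y=(y_{ic})$ be the $n\times n$ matrix with indeterminate entries for $i\le c$ and with $y_{ic}=0$ for $i>c$. For any filling $U$, set
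\[y^U=\prod_{(c,\ell)\in D}y_{U(c,\ell),c},\qquad \Delta_U=\sum_{\gamma\in\Col(D)}\sgn(\gamma)\,y^{U\gamma}.\]
Then $\Delta_U$ is a product of minors of $Y$, one for each column of $D$. A column occupying rows $a,\dots,b$ of $D$ contributes the minor on columns $a,\dots,b$ of $Y$ whose rows are indexed by its entries. Let $M_D$ be the span of all the $\Delta_U$.

Order the Laurent monomials in the $y_{ic}$, $i\le c$, lexicographically: $y^m\succ y^{m'}$ if the first nonzero entry of $m-m'$, read row by row from left to right, is positive. This total order is compatible with multiplication. Let $L_D$ be the set of arrays $m$ such that $y^m$ is the leading (largest) monomial of a nonzero element of $M_D$.

\begin{lemma}
\label{lem:char}
We have $\mathfrak s_D=\sum_{m\in L_D}x^{\wt(m)}$ and $A_D\subseteq L_D$.
\end{lemma}

\begin{proof}
If $T$ is row-flagged, its rearrangements within rows are exactly the fillings $T'$ with $y^{T'}=y^T$. Hence the coefficient of a filling $U$ in $e_T$ is the coefficient of $y^T$ in $\Delta_U$, times a positive number that depends only on $T$. Form the matrix of the latter coefficients, with rows indexed by the row-flagged $T$ of weight $\alpha$ and columns by all $U$ of weight $\alpha$. Its row rank is the coefficient of $x^\alpha$ in $\mathfrak s_D$. Its column rank is the dimension of the weight $\alpha$ part of $M_D$. By Gaussian elimination, this dimension is the number of $m\in L_D$ with $\wt(m)=\alpha$.

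If $T$ is a tableau, each minor in $\Delta_T$ has nonzero diagonal entries, and their product is its leading monomial. So the leading exponent of $\Delta_T$ is the content of $T$.
\end{proof}

\subsection{Minkowski sums as convex hulls of tableaux}

Define a linear map $\Phi$ from arrays $m$ to arrays $(x_{ij})$ by
\[\Phi(m)_{i,\,n-c+i}=m_{ic}+m_{i+1,c}+\cdots+m_{cc}\qquad(1\le i\le c\le n).\]
Both $\Phi$ and its inverse preserve the integer lattice. The $i$th row of $\Phi(m)$ has sum $C_i=\wt(m)_i+\cdots+\wt(m)_n$. Therefore, with $C_{n+1}=0$, the specialization in Theorem~\ref{thm:main} acts by
\begin{equation}
\label{eq:weight}
\prod_{i\le j}x_{ij}^{\Phi(m)_{ij}}\ \mapsto\ \prod_{i=1}^n x_i^{C_i-C_{i+1}}=x^{\wt(m)}.
\end{equation}

The next lemma is the usual decomposition into level sets, as for order polytopes \cite{Sta}.

\begin{lemma}
\label{lem:hull}
We have $\p_D=\Phi(\conv A_D)$.
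\end{lemma}

\begin{proof}
The columns of a tableau are chosen independently, and taking convex hulls commutes with Minkowski sums. So we may assume that all columns of $D$ end in the same row $k$. In the coordinates $z_{ic}=x_{i,n-c+i}$, the polytope $\p_D=\GT(\lambda^{(k)})$ is then given by $z_{ic}=0$ for $c>k$ together with
\begin{equation}
\label{eq:gt}
z_{1c}=d(c,c)\quad(1\le c\le k),\qquad z_{i-1,c}\ge z_{ic}\ge z_{i-1,c-1}\quad(2\le i\le c\le k).
\end{equation}
Applying $\Phi$ to the content of a tableau gives the array in which $z_{ic}$ counts the entries at least $i$ in row $c$.

Suppose $D$ is a single column. Then these arrays are exactly the $0/1$ solutions of \eqref{eq:gt}. Indeed, the equations and the left inequalities say that $z_{ic}=1$ precisely for $i\le T(c)$, where $T(c)\in[c]$ if row $c$ has a box and $T(c)=0$ otherwise. The right inequalities say that $T(c)>T(c-1)$ whenever rows $c-1$ and $c$ both have a box. For general $D$, summing over the columns gives $\Phi(A_D)\subseteq\p_D$.

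Conversely, number the nonempty columns $1,\dots,N$ from longest to shortest, so that column $\ell$ meets row $c$ exactly when $\ell\le d(c,c)$. Let $z\in\p_D$, and let $z^t$ be the $0/1$ array that marks the entries of $z$ exceeding $t$. For $\ell-1\le t<\ell$, the array $z^t$ solves \eqref{eq:gt} for the single column $\ell$. Since all entries of $z$ lie in $[0,N]$,
\[z=\int_0^1\bigl(z^{s}+z^{1+s}+\cdots+z^{N-1+s}\bigr)\,ds.\]
For $0\le s<1$ the integrand lies in the finite set $\Phi(A_D)$, so $z\in\conv\Phi(A_D)$.
\end{proof}

\subsection{Inequalities and leading monomials}

For a nonempty set $I\subseteq[n]$, define the linear form
\[h_I(m)=\sum_{i\in I}m_{i,c(i)},\qquad\text{where } c(i)=i+\#\{i'\in I\mid i'>i\}.\]
For instance, $h_{\{1,3,4\}}(m)=m_{13}+m_{34}+m_{44}$.

\begin{definition}
Let $\Q_D$ be the polytope of nonnegative real arrays $m=(m_{ic})_{1\le i\le c\le n}$ such that
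\begin{align}
m_{1c}+\cdots+m_{cc}&=d(c,c) &&\text{for all } c\in[n],\label{eq:sum}\\
h_I(m)&\ge d(|I|,\max I) &&\text{for all nonempty } I\subseteq[n].\label{eq:ineq}
\end{align}
\end{definition}

To prove \eqref{eq:ineq} for leading exponents, we deform $Y$ so that its columns $|I|,\dots,\max I$ become dependent at $\eps=0$. We do this in such a way that the order of vanishing can be bounded using the leading monomial.

\begin{proposition}
\label{prop:leading}
We have $L_D\subseteq\Q_D$.
\end{proposition}

\begin{proof}
Let $f\in M_D$ have leading monomial $y^m$, with coefficient $1$. Every monomial of every $\Delta_U$ has degree $d(c,c)$ in the $c$th column of $Y$, which gives \eqref{eq:sum}.

Fix $I$, and put $p=|I|$ and $q=\max I$. List the elements of $[q]\setminus I$ as $r_p<r_{p+1}<\cdots<r_{q-1}$. Since $q\in I$, we have $r_c\le c$. Use the formula for $c(i)$ for all $i\in[q]$. Then $c(i)=p+|[i]\setminus I|$, so $\max(i,p)\le c(i)\le q$, and $r_c\le i$ holds exactly when $c<c(i)$. Define signed Laurent monomials $t_p,\dots,t_q$ and Laurent polynomials $F_1,\dots,F_n$ by
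\[t_p=1,\qquad t_{c+1}=-\,t_c\,\frac{y_{r_c,c}}{y_{r_c,c+1}},\qquad F_i=\sum_{c=p}^q t_c\,y_{ic}.\]

For $i>q$ we have $F_i=0$. For $i\le q$, the nonzero terms of $F_i$ are those with $c\ge\max(i,p)$, and two consecutive ones have ratio
\[\frac{t_{c+1}\,y_{i,c+1}}{t_c\,y_{ic}}=-\,\frac{y_{r_c,c}\;y_{i,c+1}}{y_{r_c,c+1}\;y_{ic}}.\]
The monomial on the right is $\succ1$ if $r_c<i$ and $\prec 1$ if $r_c>i$, while the ratio is $-1$ if $r_c=i$. So the terms increase up to $c=c(i)$ and decrease afterwards. If $i\in I$, there is no tie. If $i\notin I$, then $i=r_{c(i)-1}$, and the two largest terms, indexed by $c(i)-1$ and $c(i)$, cancel. Hence
\begin{equation}
\label{eq:peak}
\frac{F_i}{t_{c(i)}}=
\begin{cases}
y_{i,c(i)}+\bigl(\text{terms}\prec y_{i,c(i)}\bigr)&\text{if } i\in I,\\
\bigl(\text{terms}\prec y_{i,c(i)}\bigr)&\text{if } i\in[q]\setminus I.
\end{cases}
\end{equation}

Let $R$ be the ring of Laurent polynomials in the $y_{ic}$ with coefficients in $\mathbb C[\eps]$. Let $\varphi\colon\mathbb C[y_{ic}]\to R$ be the substitution
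\[y_{i,c(i)}\ \mapsto\ y_{i,c(i)}+(\eps-1)\frac{F_i}{t_{c(i)}}\qquad(1\le i\le q),\]
which fixes all other variables. We look at $\varphi(f)$ in two ways.

First, $\sum_{c=p}^q t_c\,\varphi(y_{ic})=\eps F_i$ for every $i\in[n]$. As $t_p=1$, a column operation shows that each minor of $\varphi(Y)$ that uses all of the columns $p,\dots,q$ is divisible by $\eps$ in $R$. Every $\Delta_U$ has $d(p,q)$ such factors. Thus $\varphi(f)$ is divisible by $\eps^{d(p,q)}$.

Second, by \eqref{eq:peak}, the substitution multiplies $y_{i,c(i)}$ by $\eps$ for $i\in I$ and fixes every other variable, in both cases up to smaller terms. So $\varphi(y^a)=\eps^{h_I(a)}y^a+(\text{terms}\prec y^a)$ for every monomial $y^a$. Thus the coefficient of $y^m$ in $\varphi(f)$ is $\eps^{h_I(m)}$.

Comparing the two gives $h_I(m)\ge d(p,q)$.
\end{proof}

\begin{proposition}
\label{prop:greedy}
Every lattice point of $\Q_D$ lies in $A_D$.
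\end{proposition}

\begin{proof}
We use induction on $n$. For $n=1$, fill every box with $1$. Now let $n>1$, and let $m$ be a lattice point of $\Q_D$.

For $c\ge2$, inequality \eqref{eq:ineq} for $I=\{2,\dots,c\}$ reads $m_{2c}+\cdots+m_{cc}\ge d(c-1,c)$. By \eqref{eq:sum}, this says $m_{1c}\le d(c,c)-d(c-1,c)$, which is the number of columns that start in row $c$. Also, $m_{11}=d(1,1)$. We can therefore do the following for every $c\in[n]$: \emph{among the columns that start in row $c$, choose $m_{1c}$ longest ones and write $1$ in their top boxes.}

This fills all of row $1$. The unfilled boxes, moved up one row, form a column-convex diagram $D'$ with $n-1$ rows. For $2\le p\le q\le n$, we claim that
\begin{equation}
\label{eq:max}
d_{D'}(p-1,q-1)=\max\{d(p-1,q),\ d(p,q)-m_{1p}\}.
\end{equation}
Indeed, consider the columns of $D$ that meet rows $p,\dots,q$. Of these, $d(p-1,q)$ start above row $p$, and they remain unfilled in these rows. The other $d(p,q)-d(p-1,q)$ are the longest columns that start in row $p$. So either all of them or exactly $m_{1p}$ of them receive a $1$, whichever is fewer. This proves \eqref{eq:max}.

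Put $m'_{ic}=m_{i+1,c+1}$. It satisfies \eqref{eq:sum} for $D'$, because we filled $m_{1c}$ boxes of row $c$. Given a nonempty $I\subseteq[n-1]$, put $J=\{i+1\mid i\in I\}$, $p=|I|+1$ and $q=\max I+1$. Inequality \eqref{eq:ineq} for $J$ and for $\{1\}\cup J$ gives
\[h_I(m')=h_J(m)\ge d(p-1,q),\qquad m_{1p}+h_I(m')=h_{\{1\}\cup J}(m)\ge d(p,q).\]
By \eqref{eq:max}, these two inequalities say that $h_I(m')\ge d_{D'}(|I|,\max I)$. Hence $m'\in\Q_{D'}$, and by induction $m'$ is the content of a tableau of shape $D'$. Add $1$ to its entries and copy them into the unfilled boxes of $D$. The result is a tableau with content $m$.
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:char} and Propositions~\ref{prop:leading} and~\ref{prop:greedy} give the three inclusions in \eqref{eq:cycle}, so all of them are equalities. As $\Q_D$ is convex, $A_D\subseteq\conv A_D\subseteq\Q_D$. Hence the set of lattice points of $\conv A_D$ is also $A_D=L_D$. By Lemma~\ref{lem:hull}, $\Phi$ maps $L_D$ bijectively onto the lattice points of $\p_D$. By \eqref{eq:weight}, $\sigma_{\p_D}$ specializes to $\sum_{m\in L_D}x^{\wt(m)}$, which is $\mathfrak s_D$ by Lemma~\ref{lem:char}.
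\end{proof}

\begin{example}
Let $n=3$, and let $D$ have one column in rows $2,3$ and one column in row $3$. There are nine tableaux but only eight contents, since the tableaux with columns $(1,3),(2)$ and $(1,2),(3)$ have the same content. In the difference of their products of minors,
\[(y_{12}y_{33})\,y_{23}-(y_{12}y_{23}-y_{13}y_{22})\,y_{33}=y_{13}y_{22}y_{33},\]
the leading terms cancel. Proposition~\ref{prop:leading} says that whatever is left still obeys \eqref{eq:ineq}.

Take $I=\{1,3\}$, for which \eqref{eq:ineq} reads $m_{12}+m_{33}\ge1$. Here $r_2=2$ and $t_3=-y_{22}/y_{23}$, and $\varphi$ changes only two variables:
\[y_{12}\mapsto\eps y_{12}+(1-\eps)\frac{y_{13}y_{22}}{y_{23}},\qquad y_{33}\mapsto\eps y_{33}.\]
All three minors on columns $2,3$ of $Y$ become divisible by $\eps$. So every leading monomial of $M_D$ contains $y_{12}$ or $y_{33}$.
\end{example}

\section{Consequences of the proof}
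\label{sec:cons}

In our approach, the inequality description of $\p_D$ from \cite{LMS} is a corollary rather than a step. So is the existence of a basis with distinct leading monomials, as in \cite{Tay}.

\begin{corollary}
\label{cor:cons}
Let $D$ be a column-convex diagram.
\begin{enumerate}
\item Choose one tableau $T$ of each content. The polynomials $\Delta_T$ form a basis of $M_D$.
\item Every lattice point of $\p_D$ is a sum of lattice points of $\GT(\lambda^{(1)}),\dots,\GT(\lambda^{(n)})$.
\item We have $\p_D=\Phi(\Q_D)$, and for each integer $N\ge1$, every lattice point of $N\p_D$ is a sum of $N$ lattice points of $\p_D$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) follows from $A_D=L_D$. For (2), write the lattice point as $\Phi(m)$ with $m$ the content of a tableau, and group the columns of the tableau by their last row.

For (3), let $ND$ be the diagram with $N$ copies of each column of $D$. Then $\Q_{ND}=N\Q_D$, and a tableau of shape $ND$ splits into $N$ tableaux of shape $D$. By Proposition~\ref{prop:greedy}, every lattice point of $N\Q_D$ is thus a sum of $N$ points of $A_D$. In particular, the vertices of $\Q_D$, being rational, lie in $\conv A_D$. So $\Q_D=\conv A_D$, and Lemma~\ref{lem:hull} gives both assertions.
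\end{proof}

\begin{remark}
\label{rem:zigzag}
In \cite[Section 2.2]{LMS}, the polytope $\p_D$ is described using zigzag inequalities indexed by the $2^n-1$ sequences $0\le i_k<\cdots<i_1<j_1<\cdots<j_k\le n$. Under $\Phi$, such an inequality becomes an instance of \eqref{eq:ineq} with $|I|=n+1-j_1$ and $\max I=n-i_k$. Indexing by subsets is what keeps the induction in Proposition~\ref{prop:greedy} short: a subset either contains $1$ or does not, and these two cases are the two terms of the maximum in \eqref{eq:max}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCkrs}
W.~Bruns and A.~Conca, \emph{KRS and determinantal ideals}, arXiv:math/0005260.

\bibitem{BC}
W.~Bruns and A.~Conca, \emph{Products of Borel fixed ideals of maximal minors}, Adv. in Appl. Math. \textbf{91} (2017), 1--23. arXiv:1601.03987.

\bibitem{FK}
P.~Foth and S.~Kim, \emph{Row convex tableaux and Bott-Samelson varieties}, arXiv:0905.1374.

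\bibitem{GK}
M.~Grossberg and Y.~Karshon, \emph{Bott towers, complete integrability, and the extended character of representations}, Duke Math. J. \textbf{76} (1994), 23--58.

\bibitem{Kdiv}
V.~Kiritchenko, \emph{Divided difference operators on polytopes}, Adv. Stud. Pure Math. \textbf{71} (2016), 161--184.

\bibitem{Kmink}
V.~Kiritchenko, \emph{Newton-Okounkov polytopes of Bott-Samelson varieties as Minkowski sums}, arXiv:1801.00334.

\bibitem{KP}
W.~Kra\'skiewicz and P.~Pragacz, \emph{Schubert functors and Schubert polynomials}, European J. Combin. \textbf{25} (2004), 1327--1344.

\bibitem{LLM}
V.~Lakshmibai, P.~Littelmann, and P.~Magyar, \emph{Standard monomial theory for Bott-Samelson varieties}, Compositio Math. \textbf{130} (2002), 293--318.

\bibitem{LS}
A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Polyn\^omes de Schubert}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{294} (1982), 447--450.

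\bibitem{LMS}
R.~I.~Liu, K.~M\'esz\'aros, and A.~St.~Dizier, \emph{Schubert polynomials as projections of Minkowski sums of Gelfand-Tsetlin polytopes}, Combinatorial Theory \textbf{2} (2022), doi:10.5070/C62359152. Numbering refers to arXiv:1903.05548.

\bibitem{Mag}
P.~Magyar, \emph{Schubert polynomials and Bott-Samelson varieties}, Comment. Math. Helv. \textbf{73} (1998), 603--636.

\bibitem{MS}
E.~Miller and B.~Sturmfels, \emph{Combinatorial Commutative Algebra}, Graduate Texts in Mathematics 227, Springer, 2005.

\bibitem{Sta}
R.~P.~Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. \textbf{1} (1986), 9--23.

\bibitem{Sul}
S.~Sullivant, \emph{Combinatorial symbolic powers}, J. Algebra \textbf{319} (2008), 115--142. arXiv:math/0608542.

\bibitem{Tay}
B.~D.~Taylor, \emph{A straightening algorithm for row-convex tableaux}, J. Algebra \textbf{236} (2001), 155--191. arXiv:math/9908130.

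\end{thebibliography}

\end{document}
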